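\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bR}{\mathbf{R}}

\title{Testing Positive Semi-Definiteness via Rank-One Updates}
\author{Claude}
\date{Autonomous unpublished manuscript}

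\begin{document}
\maketitle

\begin{abstract}
Let $\bA\in[-1,1]^{n\times n}$ be a symmetric matrix whose squared Frobenius distance from the positive semi-definite (PSD) cone is at least $\eps n^2$. The main theorem of Bakshi, Chepurko, and Jayaram \cite{BCJ20} is that a random principal submatrix of order $\tilde O(1/\eps^2)$ is then unlikely to be PSD. Nenadov and Verlinde \cite{NV26} recently reduced the order to $O(1/\eps)$, using a dense model lemma and the Ledoux--Talagrand contraction theorem. We give a one-page proof of the stronger bound. It follows the trace of a matrix under rank-one updates, and uses only the inequalities of Cauchy--Schwarz and Markov.

We also give short proofs of the two other central results of \cite{BCJ20}, with smaller logarithmic factors. These are a one-sided tester that detects an eigenvalue at most $-\eps n$ with $O(\log(1/\eps)/\eps^2)$ queries, and an $\tilde\Omega(1/\eps^2)$ non-adaptive lower bound for the Frobenius problem.
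\end{abstract}

\section{Introduction}

A symmetric matrix $\bA\in\R^{n\times n}$ is positive semi-definite (PSD), written $\bA\succeq0$, when its quadratic form takes no negative value. This property passes to principal submatrices, so a single small principal submatrix can refute it. Bakshi, Chepurko, and Jayaram \cite{BCJ20} proved that, if $\bA$ has bounded entries and is far from PSD, then uniform sampling finds such a refutation after a number of queries that does not depend on $n$. Their testers take a sentence to describe, but the known analyses are much more involved. The purpose of this paper is to give an elementary explanation of why the testers work.

\paragraph{The Testing Models.}
We use the bounded entry model of \cite{BLWZ19}. Every entry has absolute value at most $1$, written $\|\bA\|_\infty\le1$, and one query reveals one entry. The following two problems, with $\eps\in(0,1]$, come from \cite{BCJ20}.

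\begin{problem}[$\ell_\infty$ gap]\label{prob:inf}
The input satisfies $\|\bA\|_\infty\le1$ and need not be symmetric. Accept if $x^\top\bA x\ge0$ for all $x$. Reject if $x^\top\bA x\le-\eps n$ for some $x$ with $\|x\|_2\le1$.
\end{problem}

\begin{problem}[$\ell_2^2$ gap]\label{prob:two}
The input is symmetric and satisfies $\|\bA\|_\infty\le1$. Accept if $\bA\succeq0$. Reject if $\bA$ is \emph{$\eps$-far}, meaning that $\|\bA-\bB\|_F^2\ge\eps n^2$ for all $\bB\succeq0$.
\end{problem}

\subsection{Our Contributions}

Both testers below are non-adaptive, and reject only after finding a principal submatrix whose quadratic form takes a negative value. They therefore have one-sided error and return a certificate with every rejection. We write $\omega$ for the matrix multiplication exponent, and $\tilde O,\tilde\Omega$ suppress powers of $\log(1/\eps)$.

Our main contribution is a simple proof of the following theorem.

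\medskip\noindent
\textbf{Theorem \ref{thm:two}} ($\ell_2^2$-gap Upper Bound).
\emph{If $\bA$ is $\eps$-far, then the principal submatrix on $k$ independent uniform indices is PSD with probability at most $7/(\eps(k+1))$. Hence Problem \ref{prob:two} can be solved with probability $9/10$ using $O(1/\eps^2)$ queries and $\tilde O(1/\eps^\omega)$ time.}
\medskip

This contains the main algorithmic theorem of \cite{BCJ20}, which uses $\tilde O(1/\eps^4)$ queries and $\tilde O(1/\eps^{2\omega})$ time. The improved query bound is due to Nenadov and Verlinde \cite{NV26}, and what is new here is the proof. It also gives their theorem in full (Remark \ref{rem:nv}). A reader interested only in this result needs just Fact \ref{fact:cs} and Section \ref{sec:two}.

We then shorten the two other long arguments of \cite{BCJ20}.

\medskip\noindent
\textbf{Theorem \ref{thm:inf}} ($\ell_\infty$-gap Upper Bound).
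\emph{Problem \ref{prob:inf} can be solved with probability $3/4$ using $O(\log(2/\eps)/\eps^2)$ queries and $\tilde O(1/\eps^\omega)$ time.}

\medskip\noindent
\textbf{Theorem \ref{thm:lb}} ($\ell_2^2$-gap Lower Bound).
\emph{For small $\eps$ and $n\ge1/(\eps\log^5(1/\eps))$, a non-adaptive algorithm for Problem \ref{prob:two} needs $\Omega(1/(\eps^2\log^{10}(1/\eps)))$ queries, even if two-sided error is allowed.}
\medskip

The exponents of the logarithms obtained in \cite{BCJ20} are $24$ and $12$ respectively, in place of $1$ and $10$. We do not revisit that paper's $\Omega(1/\eps^2)$ lower bound for Problem \ref{prob:inf}, whose proof is already short, or its lower bounds for other spectral quantities.

\subsection{Related work}

We know of two earlier analyses of the $\ell_2^2$ tester. The one in \cite{BCJ20} first invokes the $\ell_\infty$ tester. It then controls the singular values of a random submatrix through the Rudelson--Vershynin bound, the interior matrix Chernoff bound of Gittens and Tropp, and the dual Lidskii inequality. The proof in \cite{NV26} is the closest prior work and the simplest we know. It separates $\bA$ from the bounded PSD matrices by a hyperplane and samples by repeated halving. It then lifts a PSD matrix back through the halvings with a dense model lemma, which rests on a second separation argument, Gaussian averaging, and the Ledoux--Talagrand contraction theorem. Our proof uses none of these tools, and does not refer to eigenvalues.

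For the $\ell_\infty$ gap, one can estimate the whole spectrum to within $\eps n$ from a random submatrix \cite{BDDMR21,SW25}, but this costs $\tilde O(1/\eps^4)$ queries. We know of no earlier proof of the $\tilde O(1/\eps^2)$ bound other than the original one. PSD testing with stronger, linear queries is studied in \cite{NSW22}.

Our main proof borrows two ideas. In randomly pivoted Cholesky factorization of a PSD matrix, the expected decrease in the trace of the residual is governed by its squared Frobenius norm; see Chen, Epperly, Tropp, and Webber \cite{CETW22}. We use a division-free variant of that iteration on an indefinite matrix. Second, it is a classical method in property testing to show that each new sample is likely either to expose a violation or to advance a bounded quantity. Examples include colorability \cite{AK02} and rank \cite{KS03}.

\subsection{Technical Overview}

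\paragraph{The $\ell_\infty$ gap.}
The plan is that of \cite{BCJ20}: sample at all dyadic scales, restrict the bottom eigenvector $x$ to the sample, and split into cases according to whether the large coordinates of $x$ matter. Three changes shorten it. We center the sampled vector, as in Hoeffding's treatment of U-statistics \cite{Hoe48}, so that the variance calculation takes a few lines. We detect a large coordinate by Cauchy--Schwarz, which replaces the eigenvector switching argument. Finally, we add up the chances of success over all scales, so no level set has to be selected.

\paragraph{The $\ell_2^2$ gap.}
We use the sample to try to build a PSD approximation $\bB$ of $\bA$. Each sampled index selects a column of the residual $\bA-\bB$, and we add the outer product of that column to $\bB$. An index dies, and its row is frozen, once its diagonal residual is negative. As long as the sampled submatrix is PSD, no sampled index dies. Since $\bA$ is far from PSD, at every moment either many indices are dead or the live part of the residual is large. In the first case we soon sample a dead index. In the second case the trace of $\bB$ grows by $\Omega(\eps n)$ per step in expectation. That trace never exceeds $5n$, so the attempt ends after $O(1/\eps)$ steps on average.

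\paragraph{The lower bound.}
As in \cite{BCJ20}, we hide blown-up cycles of logarithmic length in random diagonal blocks. That paper compares one cycle with a union of two cycles through a bijection of subgraphs. We compare two signings of the same cycle and conjugate by random signs, a device that appears in their warm-up example. By Harary's characterization of balanced signed graphs \cite{Har53}, the two cases look alike unless the queries close a long cycle inside a block.

\section{Preliminaries}

For $S\subseteq[n]$, we write $\bA_{S\times S}$ for the principal submatrix on $S$. The standard basis vectors are $e_1,\dots,e_n$, and logarithms are to base $2$. Unless stated otherwise, random indices are independent and uniform in $[n]$. The submatrix on a list of indices is the submatrix on the set of its distinct members. Both upper bounds use the following form of Cauchy--Schwarz.

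\begin{fact}\label{fact:cs}
Let $\bM$ be symmetric with $\bM_{S\times S}\succeq0$, and let $i\in S$ satisfy $\bM_{ii}\le1$. Then $(\bM y)_i^2\le y^\top\bM y$ for every vector $y$ supported on $S$.
\end{fact}
\begin{proof}
With $c=(\bM y)_i$, we have $0\le(y-ce_i)^\top\bM(y-ce_i)\le y^\top\bM y-c^2$.
\end{proof}

\paragraph{Running Time.}
We count arithmetic operations and comparisons. A symmetric $k\times k$ matrix $\bM$ is PSD exactly when all coefficients of $\det(t\bI+\bM)$ are non-negative. These coefficients can be computed with $O(k^\omega\log(2k))$ operations \cite{KG85}. This result is used only for the time bounds.

\section{PSD Testing with \texorpdfstring{$\ell_\infty$}{L-infinity} Gap}\label{sec:inf}

Replacing $\bA$ by $(\bA+\bA^\top)/2$ preserves the quadratic form and the bound on the entries. Each principal submatrix of the new matrix is determined by the corresponding submatrix of $\bA$. We may therefore assume that $\bA$ is symmetric.

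\paragraph{The Algorithm.}
Let $K$ be the least power of two with $K\ge10^6/\eps$. For each \emph{scale} $k\in\{1,2,4,\dots,K\}$, run $(K/k)^2$ independent trials. A trial draws $2k$ random indices and reads the principal submatrix on them. Reject if one of these submatrices is not PSD.

\medskip
Suppose that $\bA$ should be rejected. Then there is a vector $x$ with $\|x\|_2^2=n$ and $\bA x=-\lambda n x$, where $\eps\le\lambda\le1$. For a fixed $i$ and a random index $j$,
\begin{equation}\label{eq:eigen}
\E[x_j^2]=1,\qquad \E[\bA_{ij}x_j]=-\lambda x_i,\qquad\text{and hence}\qquad\lambda|x_i|\le1.
\end{equation}

\begin{lemma}[Sampled Eigenvector]\label{lem:sample}
For random indices $j_1,\dots,j_k$, let $y=\sum_a x_{j_a}e_{j_a}$ and $N=\sum_a x_{j_a}^2$.
\begin{enumerate}
\item[(a)] For each fixed $i$, with probability at least $15/16$ we have $|(\bA y)_i|\ge\lambda k|x_i|-4\sqrt k$.
\item[(b)] With probability at least $9/10$ we have $y^\top\bA y\le60k+\lambda k(k-2N)$.
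\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:eigen}, $(\bA y)_i$ is a sum of $k$ independent terms, each with mean $-\lambda x_i$ and variance at most $1$. Chebyshev's inequality gives (a).

For (b), let $w_a=x_{j_a}e_{j_a}-x/n$. These vectors are independent with mean zero, and their sum is $w=y-kx/n$. Since $\bA x=-\lambda nx$ and $x^\top y=N$,
\begin{equation}\label{eq:center}
y^\top\bA y=w^\top\bA w+\lambda k(k-2N).
\end{equation}
Write $w^\top\bA w=\sum_{a,b}Z_{ab}$, where $Z_{ab}=w_a^\top\bA w_b$. We have $Z_{aa}=(\bA_{j_aj_a}+2\lambda)x_{j_a}^2-\lambda$, so $\E|Z_{aa}|\le4$. For $a<b$, the variable $Z_{ab}$ is obtained from $x_{j_a}\bA_{j_aj_b}x_{j_b}$ by subtracting the mean over $j_a$ and then the mean over $j_b$. Neither operation increases the second moment, so $\E[Z_{ab}^2]\le1$. The $Z_{ab}$ with $a<b$ are pairwise orthogonal, because in a product of two different ones some $w_a$ occurs exactly once. Therefore
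\[
\E|w^\top\bA w|\le4k+2\binom k2^{1/2}\le6k,
\]
and (b) follows from \eqref{eq:center} and Markov's inequality.
\end{proof}

\begin{theorem}\label{thm:inf}
The algorithm above solves Problem \ref{prob:inf} with one-sided error and success probability at least $3/4$. It makes $O(\log(2/\eps)/\eps^2)$ non-adaptive queries and runs in time $\tilde O(1/\eps^\omega)$.
\end{theorem}
\begin{proof}
Each of the $1+\log K$ scales costs at most $4K^2$ queries and, since $\omega\ge2$, time $\tilde O(K^\omega)$. A PSD matrix is never rejected. In the other case, take $x$ and $\lambda$ as above, and note that $\lambda K\ge10^6$. Call $i$ \emph{heavy} if $x_i^2\ge144/\lambda$, and let $h=\frac1n\sum_{i\text{ heavy}}x_i^2$.

\medskip\noindent\textbf{Case 1: $h\ge1/4$.}
For heavy $i$, let $k_i$ be the power of two with
\[
144\le\lambda^2x_i^2k_i<288.
\]
By \eqref{eq:eigen} and heaviness, $1\le k_i\le2/\lambda\le K$, so $k_i$ is one of the scales. Reveal the first half of every trial, which amounts to $K^2/k$ draws at scale $k$. Call such a draw a \emph{hit} if its value is a heavy index $i$ and its scale is $k_i$. The draws are independent, and the expected number of hits is
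\[
\sum_{i\text{ heavy}}\frac{K^2}{k_in}\ge\frac{\lambda^2K^2h}{288}\ge100.
\]
So there is a hit with probability at least $1-e^{-100}$.

Take the first hit, with value $i$ and scale $k=k_i$, and apply Lemma \ref{lem:sample} to the unrevealed half of its trial. With probability at least $1-\frac1{16}-\frac1{10}>\frac45$,
\[
(\bA y)_i^2\ge(12\sqrt k-4\sqrt k)^2=64k
\qquad\text{and}\qquad
y^\top\bA y\le60k+\lambda k^2\le62k.
\]
The trial contains $i$ and the support of $y$, so by Fact \ref{fact:cs} its submatrix is not PSD.

\medskip\noindent\textbf{Case 2: $h<1/4$.}
Apply Lemma \ref{lem:sample} to the first half of the trial at scale $K$. The contribution to $N$ of the indices that are not heavy has mean at least $3K/4$ and variance at most $144K/\lambda$. Chebyshev's inequality gives $\Pr[N<2K/3]\le144^2/(\lambda K)<1/10$. By part (b), with probability at least $4/5$ we have $y^\top\bA y\le60K-\lambda K^2/3<0$, and the algorithm rejects.
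\end{proof}

\section{PSD Testing with \texorpdfstring{$\ell_2^2$}{L2-squared} Gap}\label{sec:two}

Let $\bA$ be symmetric with $\|\bA\|_\infty\le1$. We assume only the following, which holds whenever $\bA$ is $\eps$-far:
\begin{equation}\label{eq:far}
\|\bA-\bB'\|_F^2\ge\eps n^2\qquad\text{for every }\bB'\succeq0\text{ with }\|\bB'\|_\infty\le1.
\end{equation}
Let $j_1,j_2,\dots$ be random indices. The tester reads the submatrix on $j_1,\dots,j_k$ and rejects if it is not PSD. The following process is used only in the analysis.

\paragraph{The Process.}
We maintain a decomposition $\bA=\bB+\bR$, starting from $\bB=0$ and $\bR=\bA$. An index $i$ is \emph{live} if $\bR_{ii}\ge0$, and \emph{dead} otherwise. At step $t=1,2,\dots$, halt if $j_t$ is dead. Otherwise, let $v$ be column $j_t$ of $\bR$ with its dead coordinates set to zero, and update
\[
\bB\leftarrow\bB+vv^\top,\qquad\bR\leftarrow\bR-vv^\top.
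\]
Let $\tau$ be the step at which the process halts, with $\tau=\infty$ if it never does. At all times $\bB\succeq0$, and hence $\bR_{ii}\le1$ for every $i$. A live index has $\bB_{ii}\le\bA_{ii}\le1$, so
\begin{equation}\label{eq:live}
|\bB_{ij}|\le\sqrt{\bB_{ii}\bB_{jj}}\le1\qquad\text{whenever $i$ and $j$ are live.}
\end{equation}

\begin{lemma}[PSD Samples Survive]\label{lem:survive}
Let $S=\{j_1,\dots,j_k\}$. If $\bA_{S\times S}\succeq0$, then $\tau>k$.
\end{lemma}
\begin{proof}
Suppose that $\bR_{S\times S}\succeq0$ just before a step $t\le k$, as is true for $t=1$. Then all of $S$ is live. So the process does not halt, and $v$ agrees on $S$ with column $j_t$ of $\bR$. For every $y$ supported on $S$, Fact \ref{fact:cs} gives
\[
y^\top(\bR-vv^\top)y=y^\top\bR y-(\bR y)_{j_t}^2\ge0.
\]
Thus $\bR_{S\times S}\succeq0$ after the step as well, and the lemma follows by induction.
\end{proof}

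\begin{lemma}[Halting Time]\label{lem:halt}
$\E[\tau]\le7/\eps$.
\end{lemma}
\begin{proof}
By \eqref{eq:live}, the entries of each vector $v$ lie in $[-2,2]$. An entry $\bB_{ii}$ changes only while $i$ is live, when it is at most $1$, and then it increases by at most $4$. Hence $\Tr\bB\le5n$ at all times.

Now condition on any values of $j_1,\dots,j_{t-1}$ for which the process reaches step $t$, and let $L$ be the current set of live indices. Let $\bB'$ be $\bB$ with its dead rows and columns set to zero. This matrix is PSD, and $\|\bB'\|_\infty\le1$ by \eqref{eq:live}. The difference $\bA-\bB'$ equals $\bR$ on $L\times L$. It equals $\bA$ on the other entries, of which there are at most $2n(n-|L|)$. So \eqref{eq:far} gives
\[
\eps\le\frac1n\Bigl(\frac1n\sum_{j\in L}\sum_{i\in L}\bR_{ij}^2\Bigr)+2\Bigl(\frac{n-|L|}{n}\Bigr).
\]
The first bracket is exactly the expected increase of $\Tr\bB$ at step $t$. The second is exactly the probability of halting at step $t$. Write $\Delta_t$ for that increase, with $\Delta_t=0$ for $t\ge\tau$. Removing the conditioning, we obtain
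\[
\eps\Pr[\tau\ge t]\le\frac1n\E[\Delta_t]+2\Pr[\tau=t].
\]
Summing over $t\ge1$ and using $\sum_t\Delta_t\le5n$ gives $\eps\,\E[\tau]\le5+2$.
\end{proof}

\begin{theorem}\label{thm:two}
Let $\bA$ be symmetric with $\|\bA\|_\infty\le1$, and suppose that \eqref{eq:far} holds. If $S$ is the set of values of $k$ independent uniform indices, then
\[
\Pr[\bA_{S\times S}\succeq0]\le\frac{7}{\eps(k+1)}.
\]
Consequently, Problem \ref{prob:two} has a non-adaptive tester with one-sided error and success probability at least $9/10$ that makes $O(1/\eps^2)$ queries and runs in time $\tilde O(1/\eps^\omega)$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:survive}, the probability is at most $\Pr[\tau\ge k+1]$. Now apply Lemma \ref{lem:halt} and Markov's inequality. For the tester, take $k=\lceil70/\eps\rceil$.
\end{proof}

\begin{remark}\label{rem:nv}
The same bound holds for a uniform $k$-element subset of $[n]$, since adding random new indices extends $S$ to such a subset. Now let $I$ contain each index independently with probability $p$. Let $d>0$ be the Frobenius distance from $\bA$ to the PSD matrices with entries in $[-1,1]$. Taking $\eps=d^2/n^2$, conditioning on $|I|$, and using $\E[1/(|I|+1)]\le1/(pn)$, we get
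\[
\Pr[\bA_{I\times I}\succeq0]\le\frac{7n}{pd^2}.
\]
A probability is at most its own square root, so this implies the bound $42\sqrt n/(d\sqrt p)$ of \cite[Theorem 1.1]{NV26}.
\end{remark}

\section{Lower Bound}\label{sec:lb}

Let $\eps$ be smaller than a suitable absolute constant, let $n\ge1/(\eps\log^5(1/\eps))$, and set
\[
\ell=\lceil\log(1/\eps)\rceil,\qquad k=\lfloor1/(\eps\ell^6)\rfloor,\qquad m=k\ell.
\]
Then $m=\Theta(1/(\eps\ell^5))$ and $m\le1/(\eps\ell^5)\le n$. We assume that $m$ divides $n$ and construct instances that are $4\eps$-far. The general case follows by using the first $m\lfloor n/m\rfloor\ge n/2$ indices and padding with zeros.

\paragraph{The Hard Instance.}
Let $\bC^+$ be the adjacency matrix of the $\ell$-cycle, and let $\bC^-$ be the same matrix with the sign of one edge reversed. Let $\bM^\pm\in\R^{m\times m}$ be block diagonal, with $k$ blocks equal to $\cos(\pi/\ell)\bI-\bC^\pm/2$. The two matrices $\bM^\pm$ have the same support, with three nonzero entries in each row. Choose $\phi:[n]\to[m]$ uniformly among the maps whose fibers all have size $n/m$. Independently, choose $s\in\{-1,1\}^n$ uniformly, and define
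\[
\bA^\pm_{ij}=s_is_j\,\bM^\pm_{\phi(i)\phi(j)}.
\]
Both matrices are symmetric with entries in $[-1,1]$.

\begin{proposition}\label{prop:gap}
The matrix $\bA^-$ is always PSD, and $\bA^+$ is always $4\eps$-far.
\end{proposition}
\begin{proof}
The nonzero eigenvalues of $\bA^\pm$ are those of $\bM^\pm$ multiplied by $n/m$. We have $\bC^-=\bP+\bP^{-1}$ for a signed cyclic shift $\bP$ with $\bP^\ell=-\bI$. Its eigenvalues are therefore of the form $2\cos((2r+1)\pi/\ell)\le2\cos(\pi/\ell)$, and $\bM^-\succeq0$. In each block of $\bM^+$, the all-ones vector has eigenvalue $\cos(\pi/\ell)-1\le-2/\ell^2$. The squared Frobenius distance to the PSD cone is the sum of the squares of the negative eigenvalues. For $\bA^+$ this is at least
\[
k\Bigl(\frac{2n}{m\ell^2}\Bigr)^2=\frac{4n^2}{m\ell^5}\ge4\eps n^2.\qedhere
\]
\end{proof}

Fix a set of at most $q$ queries. All diagonal entries of $\bA^\pm$ equal $\cos(\pi/\ell)$, so we may ignore them and regard the queries as a simple graph $G$ on $[n]$. Let $H$ consist of the edges $\{i,j\}$ of $G$ with $\bM^+_{\phi(i)\phi(j)}\ne0$. The other edges of $G$ receive the answer zero in both cases.

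\begin{lemma}\label{lem:switch}
Condition on a map $\phi$ for which $H$ has no cycle of length at least $\ell$. Then the answers have the same distribution for $\bA^+$ and for $\bA^-$.
\end{lemma}
\begin{proof}
Call an edge $\{i,j\}$ of $H$ \emph{reversed} if $\bM^+$ and $\bM^-$ differ at $(\phi(i),\phi(j))$. The map $\phi$ sends a cycle of $H$ to a closed walk, possibly with pauses, on one copy of the $\ell$-cycle. This walk has fewer than $\ell$ steps, so it misses an edge. It thus stays on a path, and crosses every edge an even number of times. Hence every cycle of $H$ has an even number of reversed edges.

Assigning signs along a spanning forest of $H$ now gives $\sigma\in\{-1,1\}^n$ such that an edge $\{i,j\}$ of $H$ is reversed exactly when $\sigma_i\sigma_j=-1$. The bijection $(s_i)\mapsto(\sigma_is_i)$ turns the answers for $\bA^+$ into the answers for $\bA^-$.
\end{proof}

\begin{lemma}\label{lem:cycles}
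If $q\le m^2/600$, then $H$ has a cycle of length at least $\ell$ with probability at most $m2^{-\ell}$.
\end{lemma}
\begin{proof}
Let $\bG$ be the adjacency matrix of $G$. The number of sequences of $r$ distinct vertices that form a cycle in $G$ is at most $\Tr(\bG^r)\le\|\bG\|_F^r\le(2q)^{r/2}$.

Write $\phi=\phi_0\circ\rho$, with $\phi_0$ fixed and $\rho$ a uniform permutation of $[n]$. The image of one such sequence under $\rho$ is uniform among $\binom nr r!\ge(n/e)^r$ possibilities. At most $n(3n/m)^{r-1}$ of these place the cycle in $H$, since each vertex leaves at most $3n/m$ choices for the next. As $3e\sqrt{2q}/m\le1/2$, a union bound shows that the probability in question is at most
\[
\sum_{r\ge\ell}\frac m3\Bigl(\frac{3e\sqrt{2q}}{m}\Bigr)^r\le m2^{-\ell}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:lb}
Let $\eps$ be sufficiently small and let $n\ge1/(\eps\log^5(1/\eps))$. Every non-adaptive algorithm that solves Problem \ref{prob:two} with probability at least $2/3$, with two-sided error allowed, makes $\Omega(1/(\eps^2\log^{10}(1/\eps)))$ queries.
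\end{theorem}
\begin{proof}
By Proposition \ref{prop:gap}, the probabilities with which the algorithm accepts $\bA^-$ and $\bA^+$ differ by at least $1/3$. Suppose that it makes at most $m^2/600$ queries. For every outcome of its coins, Lemmas \ref{lem:switch} and \ref{lem:cycles} bound this difference by $m2^{-\ell}\le m\eps\le\ell^{-5}<1/3$. Averaging over the coins gives a contradiction.
\end{proof}

\section{Conclusion}

The $\ell_2^2$ tester works because a long PSD sample can be used to build a PSD approximation of the whole matrix, and the trace limits how long this construction can take. For both testing problems, the bounds above leave only logarithmic factors open. We do not know whether the factor $\log(1/\eps)$ in Theorem \ref{thm:inf} is necessary. Nor do we know whether a tester with two-sided error can solve Problem \ref{prob:two} with $o(1/\eps^2)$ queries.

\end{document}
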